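# The $RO(S^1)$-graded TR of smooth algebras in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhardt computed $\mathrm{TR}^n_\alpha(\mathbb F_p)$ for complex virtual representations $\alpha$ of the circle. We compute $\mathrm{TR}^n_\star(A)$ in every real representation degree, with its products and the operators $F,V,d,R$. Here $A$ is any Cartier smooth $\mathbb F_p$-algebra, or any smooth algebra over a perfectoid ring. The case of regular $\mathbb F_p$-algebras solves a problem of Hesselholt.

## 1. Introduction

Fix a prime $p$ and let $\mathbb T=S^1$. Every element of $RO(\mathbb T)$ is uniquely $\alpha+q$, where $q\in\mathbb Z$ and $\alpha$ is an integral combination of the characters $\mathbb C(a)$, $a\ge1$. We call this degree even or odd according to the parity of $q$. Put $\alpha'=\rho_p^*\alpha^{C_p}$, write $\alpha^{(j)}$ for the iterates, and set
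$$\ell_j=\dim_{\mathbb C}\alpha^{(j)},\qquad \boldsymbol\ell+i=(\ell_0+i,\ell_1+i,\dots).$$
The integers $\ell_0,\dots,\ell_{n-1}$ can be arbitrary.

### 1.1 Previous results

Results in all degrees were known for the base rings.

* Gerhardt [G] expressed the even groups $\mathrm{TR}^n_\star(\mathbb F_p)$ as an iterated pullback. Angeltveit and Gerhardt [AG] added the odd groups.
* Sulyma [S1] studied the analogous problem for TF of perfectoid rings. Zhang [Z1, Z2] computed the entire $RO(C_{p^n})$-graded Tambara functor of THH for perfect $\mathbb F_p$-algebras and for $p$-torsionfree perfectoid rings.

For general smooth or regular algebras, the known results cover restricted ranges.

* Hesselholt [H1] proved $\mathrm{TR}^n_*(A)=W_n\Omega^*_A[\sigma]$ in integer degrees, for regular $\mathbb F_p$-algebras. Hesselholt and Madsen [HM1, Theorem 2.2.2] treated the case where $-\alpha$ is an actual representation.
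* Hesselholt [H2, §3] posed the problem of determining these groups for a general virtual representation. He asked for an algebraic description like the one in integer degrees.
* The best result so far is Sulyma's [S2, Theorem 4.12], for smooth algebras over perfect or $p$-torsionfree perfectoid rings. It computes the contribution of each form degree in the *contiguous range*, where the nonnegative entries of the dimension sequence form a single interval. This covers all $q$ only when $(\ell_0,\dots,\ell_{n-1})$ is monotone.

We remove the restriction on the degree and enlarge the class of rings. We also determine the extensions between form degrees and the ring structure.

### 1.2 Setting

Let $k$ be a perfectoid ring in the sense of [BMS1], for example a perfect $\mathbb F_p$-algebra.

An $\mathbb F_p$-algebra is *Cartier smooth* [KM] if its cotangent complex is a flat module in degree $0$ and its inverse Cartier operator is an isomorphism. Examples are regular noetherian $\mathbb F_p$-algebras, perfect rings, valuation rings of characteristic $p$, and smooth algebras over any of these.

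**Throughout, $A$ is a $k$-algebra of one of two types:**

**(a)** $k=\mathbb F_p$ and $A$ is Cartier smooth;

**(b)** $k$ is any perfectoid ring and $A$ is smooth over $k$.

Put $T=\mathrm{THH}(k)^\wedge_p$ and $X=X(A)=\mathrm{THH}(A)\wedge_{\mathrm{THH}(k)}T$, and define
$$\mathrm{TR}^n_{\alpha+q}(A)=\pi_q\big(S^{-\alpha}\wedge X\big)^{C_{p^{n-1}}}.$$
In characteristic $p$ we have $X=\mathrm{THH}(A)$, so these are the usual groups. In mixed characteristic, their $p$-adic completions are the usual groups $\mathrm{TR}^n_{\alpha+q}(A;\mathbb Z_p)$, by Corollary 5.3.

Write $W_s\Omega^m=W_s\Omega^m_{A/k}$ for the de Rham–Witt groups [I, LZ]. For the tower $M_s=W_s\Omega^m$, with $M_0=0$, put
$$\mathrm{Fil}^uM_s=\ker(R^{s-u}\colon M_s\to M_u).$$
The ring $\mathbf A=\lim_FW_s(k)$ acts on each $M_s$. In §2.2 we fix a generator $\xi$ of $\ker(\mathbf A\to k)$. It annihilates $\mathrm{Fil}^{s-1}M_s$. For $k=\mathbb F_p$ we have $\xi=p$.

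For an integer $e$ put $e^\pm=\max(\pm e,0)$. For a sequence of integers $\mathbf e=(e_0,e_1,\dots)$, define a complex in degrees $0$ and $1$ by
$$K_n(\mathbf e;M)=\Big[\ \bigoplus_{j=0}^{n-1}K^0_j\xrightarrow{\ \delta\ }\bigoplus_{j=1}^{n-1}M_{n-j}\ \Big],\qquad
K^0_j=\begin{cases}M_{n-j}&e_j\ge0,\\ M_{n-j}/\mathrm{Fil}^{n-j-1}&e_j<0,\end{cases}$$
$$\delta(\omega)_j=R\big(\xi^{e_{j-1}^+}\omega_{j-1}\big)-\xi^{e_j^-}\omega_j .$$

### 1.3 New results

**Theorem A.** *For all $n\ge1$ and all $\alpha+q\in RO(\mathbb T)$ there is an exact sequence of $W_n(A)$-modules, natural in $A$:*
$$0\to\bigoplus_{i\in\mathbb Z}H^1K_n(\boldsymbol\ell+i;W\Omega^{q+1-2i})\xrightarrow{\ \partial\ }\mathrm{TR}^n_{\alpha+q}(A)\xrightarrow{\ \gamma\ }\bigoplus_{i\in\mathbb Z}H^0K_n(\boldsymbol\ell+i;W\Omega^{q-2i})\to0.$$

For $A=\mathbb F_p$ and $q$ even, the left term vanishes and the right term is the iterated pullback of [G, Theorem 1.1].

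The next theorem resolves the extension functorially and gives the description that Hesselholt asked for. The coefficient ring $\mathrm{TR}^\bullet_\star(k)$ and its operators are made explicit in §4.

**Theorem B.** *The graded group $\mathrm{TR}^n_\star(A)$ has the following presentation. The generators are symbols*
$$V^u\{x,z\},\quad dV^u\{x,z\}\qquad\big(0\le u<n,\ x\in W_{n-u}\Omega^*,\ z\in\mathrm{TR}^{n-u}_\star(k)\big),$$
*which represent $V^u(xz)$ and $dV^u(xz)$. The relations are:*

1. *Each symbol is biadditive and $W_{n-u}(k)$-balanced in $(x,z)$.*
2. *$V^u\{Vx,z\}=V^{u+1}\{x,Fz\}$ and $V^u\{x,Vz\}=V^{u+1}\{Fx,z\}$, and likewise for the symbols $dV^u\{-,-\}$.*
3. *For $u=0$: $\ d\{x,z\}=\{dx,z\}+(-1)^{|x|}\{x,dz\}$.*

*Products and the operators $F,V,d,R$ are given on these generators by the Witt complex identities, as spelled out at the end of §6.*

In characteristic $p$ we also determine the isomorphism type. Put $\mathrm{gr}^u=\mathrm{Fil}^uW_{u+1}\Omega^m$ and $\mathrm{gr}^{-1}=0$. Let $D^{u,m}$ be the cokernel of the map $p\colon\mathrm{gr}^{u-1}\to\mathrm{gr}^u$ that lifts and multiplies by $p$. Then $D^{0,m}=\Omega^m_A$. For $u\ge1$, the group $D^{u,m}$ is an extension of $d\Omega_A^{m-1}$ by $d\Omega_A^m$ (Lemma 2.1).

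**Theorem C.** *Let $A$ be Cartier smooth. Let $\Lambda\to W_n(A)$ be a ring map with $\Lambda$ flat over $\mathbb Z/p^n$. Suppose that each $D^{u,m}$ with $u<n$ is free over $\Lambda/p$, of possibly infinite rank $r_{u,m}$. One can always take $\Lambda=\mathbb Z/p^n$. Then the sequence of Theorem A splits over $\Lambda$, and*
$$\mathrm{TR}^n_{\alpha+q}(A)\cong\bigoplus_{m\ge0}\ \bigoplus_{u=0}^{n-1}\Big(\Lambda\otimes\mathrm{TR}^{n-u}_{\alpha+q-m}(\mathbb F_p)\Big)^{\oplus r_{u,m}}.$$
*If $A$ is a field with $[A:A^p]=p^r$, one can take $\Lambda$ to be a Cohen ring modulo $p^n$. Then $r_{0,m}=\binom rm$, and $r_{u,m}=\binom rm(p^{ru}-p^{r(u-1)})$ for $u\ge1$.*

There is in general no natural splitting (Proposition 4.2). We do not treat norms, or the sign representation of $C_{2^n}$, which does not extend to $\mathbb T$.

### 1.4 Comparison with the contiguous range

Many components of $\delta$ are isomorphisms:

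* $K^0_{j-1}\to M_{n-j}$, whenever $e_{j-1}<0$;
* $K^0_j\to M_{n-j}$, whenever $e_{j-1},e_j\ge0$.

Let $[a_1,b_1),\dots,[a_r,b_r)$ be the maximal intervals of $[0,n)$ on which $e_j\ge0$, in increasing order. Cancelling these isomorphisms leaves a quasi-isomorphic complex
$$\bigoplus_{h=1}^rM_{n-a_h}\longrightarrow\bigoplus_{h=1}^rM_{n-b_h}.\tag{1.1}$$
For $k=\mathbb F_p$, the $h$-th component of its differential is
$$p^{E_h}R^{b_h-a_h}\omega_h-p^{N_h}\tilde\omega_{h+1},\qquad E_h=\sum_{a_h\le j<b_h}e_j,\quad N_h=\sum_{b_h\le j<a_{h+1}}|e_j|.$$
The tilde denotes any lift, and the second term is omitted for $h=r$.

For $r=1$, the kernel and cokernel are the groups found in [S2]. For $r>1$ the intervals interact. For example, $\mathbf e=(2,-1,0)$ gives $H^0=W_3\Omega^m$ and $H^1=W_2\Omega^m/p$. The two intervals taken separately would give $W_3\Omega^m\oplus\Omega^m$ and $W_2\Omega^m$.

The use of iterated pullbacks follows [G], [NS, Corollary II.4.7] and [Z1, Z2]. We form the pullback for $T$ and base change it to $X$. Its terms can then be read off from the integer-graded groups.

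## 2. Preliminaries

### 2.1 Conventions

We work with $\mathbb T$-spectra up to maps that are equivalences on all $C_{p^s}$-fixed points. Put
$$\pi^s_{\alpha+q}Y=\pi_q(S^{-\alpha}\wedge Y)^{C_{p^{s-1}}},\qquad \pi^0_\star Y=0,\qquad \pi^{\mathbb T}_{\alpha+q}Y=[S^{\alpha+q},Y].$$
Let $\Phi=\rho_p^*\Phi^{C_p}$, and let $J$ be its right adjoint. Then $J\Phi Y=\widetilde{E\mathbb T}\wedge Y$, and
$$\pi^s_{\alpha+q}JY=\pi^{s-1}_{\alpha'+q}Y,\qquad\pi^{\mathbb T}_{\alpha+q}JY=\pi^{\mathbb T}_{\alpha'+q}Y,$$
compatibly with $F,V,d$.

The functor $\Phi$ is symmetric monoidal, preserves colimits, and commutes with $p$-completion of connective spectra. Hence $\Phi T\simeq T$ and $\Phi X\simeq X$. The resulting ring map $X\to JX$ induces $R$.

We recall below that $\pi_1^sT=0$, so the Hopf map $\eta$ acts as zero on $T$-modules. For every $p$, therefore, $d$ is a derivation, and
$$dd=0,\quad FV=p,\quad FdV=d,\quad Vd=p\,dV,\quad V(x\,Fy)=V(x)\,y.\tag{2.1}$$
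Multiplication by an even class in $\pi^{\mathbb T}_\star$ commutes with $F,V,d$.

In the de Rham–Witt complex, $d$ is $W_s(k)$-linear. We use the standard formulas
$$\mathrm{Fil}^uW_s\Omega^m=V^uW_{s-u}\Omega^m+dV^uW_{s-u}\Omega^{m-1},$$
$$a\,(V^ux+dV^uy)=V^u(F^ua\cdot x)+dV^u(F^ua\cdot y)\qquad(a\in W_s(k)).\tag{2.2}$$

### 2.2 The perfectoid base

Let $T^h=F(E\mathbb T_+,T)$. The following facts are [BMS2, Theorem 6.1, Propositions 6.2 and 6.3], combined with [NS, II.4.1, II.4.2, II.4.9].

* There is a class $\sigma\in\pi^{\mathbb T}_2T$ with $\pi^s_*T=W_s(k)[\sigma]$ for all $s$.
* The map $T\simeq\Phi T\to\Phi(T^h)$ identifies $\Phi(T^h)$ with $T[\sigma^{-1}]$. This spectrum is Borel complete, so $T\to T[\sigma^{-1}]$ extends to a $T$-algebra map $\varphi\colon T^h\to T[\sigma^{-1}]$.
* The rings $\pi_*^{\mathbb T}T^h=\mathrm{TC}^-_*(k;\mathbb Z_p)$ and $\pi_*^{\mathbb T}T[\sigma^{-1}]=\mathrm{TP}_*(k;\mathbb Z_p)$ are even. The maps $T\to T^h\to T[\sigma^{-1}]$ are isomorphisms on $\pi_0^{\mathbb T}$, which is $\mathbf A$.
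* The canonical map $c\colon T^h\to J\Phi(T^h)=J(T[\sigma^{-1}])$ is an isomorphism on $\pi^{\mathbb T}_q$ for $q\le0$.

Define $t\in\pi^{\mathbb T}_{-2}T^h$ by $c(t)=\sigma^{-1}$, and put $\xi=\sigma t\in\mathbf A$. By the same references, $\xi$ generates $\ker(\mathbf A\to k)$. So (2.2) gives $\xi\cdot\mathrm{Fil}^{s-1}W_s\Omega^m=0$. On classes coming from $T$, the map $c$ is $R$. Hence
$$\varphi(\sigma)=\sigma,\qquad\varphi(t)=\xi\sigma^{-1},\qquad c(\sigma)=R(\xi)\sigma,\qquad c(t)=\sigma^{-1}.\tag{2.3}$$
For $k=\mathbb F_p$, the formula $R\sigma=p\sigma$ recalled in [G, §5] gives $\xi=p$.

By [BMS1, §3], $R$ is an automorphism of $\mathbf A$. Write $\phi=R^{-1}$. The map $\mathbf A\to W_s(k)$ is onto, and so is each $F\colon W_{s+1}(k)\to W_s(k)$. The kernel of $\mathbf A\to W_s(k)$ lies in the Jacobson radical and is generated by the nonzerodivisor
$$\kappa_s=\xi\,\phi(\xi)\cdots\phi^{s-1}(\xi).$$

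### 2.3 Integer degrees

We need the theorems of Illusie and Hesselholt for our class of rings. These extensions are essentially known (compare [KM] and [S2, §1]). We include the reductions for completeness.

**Lemma 2.1.** *Let $A$ be Cartier smooth, and let $P_\bullet\to A$ be a simplicial resolution by polynomial $\mathbb F_p$-algebras.*

1. *The map $W_s\Omega^m_{P_\bullet}\to W_s\Omega^m_A$ is a resolution.*
2. *For $u\ge1$, the map $p\colon\mathrm{gr}^{u-1}\to\mathrm{gr}^u$ is injective, and there is an exact sequence $0\to d\Omega_A^m\to D^{u,m}\to d\Omega_A^{m-1}\to0$.*

*Proof.* For Cartier smooth algebras we have the usual subgroups $B_u\subset Z_u$ of $\Omega^m$. Here $B_0=0$ and $Z_0=\Omega^m$, while $B_1$ and $Z_1$ are the exact and the closed forms. The others are defined by the isomorphisms $C^{-1}\colon B_u\cong B_{u+1}/B_1$ and $C^{-1}\colon Z_u\cong Z_{u+1}/B_1$.

Call a functor $G$ *good* if $G(P_\bullet)\to G(A)$ is a resolution. Each $\Omega^m$ is good, because the cotangent complex of $A$ is flat. The sequences
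$$0\to B_1\Omega^m\to Z_1\Omega^m\to\Omega^m\to0,\qquad 0\to Z_1\Omega^m\to\Omega^m\to B_1\Omega^{m+1}\to0$$
show by induction on $m$ that $B_1$ and $Z_1$ are good. Hence so are all $B_u$, $Z_u$, $\Omega^m/B_u$ and $\Omega^m/Z_u$.

For polynomial algebras, [I, I.3.9] gives a natural exact sequence
$$0\to\Omega^m/B_u\xrightarrow{V^u}\mathrm{gr}^u\to\Omega^{m-1}/Z_u\to0,\tag{2.4}$$
whose second map sends $V^ux+dV^uy$ to $y$. So $\mathrm{gr}^u(P_\bullet)$ and $W_s\Omega^m_{P_\bullet}$ have no higher homotopy. The universal property of the de Rham–Witt complex gives $\pi_0W_s\Omega^m_{P_\bullet}=W_s\Omega^m_A$. This proves (1), and shows that (2.4) is also exact for $A$.

Since $p=VF$, the map $p$ acts on the outer terms of (2.4) by
$$C^{-1}\colon\Omega^m/B_{u-1}\to\Omega^m/B_u,\qquad C^{-1}\colon\Omega^{m-1}/Z_{u-1}\to\Omega^{m-1}/Z_u.$$
These maps are injective, with cokernels $\Omega^m/Z_1$ and $\Omega^{m-1}/Z_1$. The snake lemma gives (2). ∎

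**Proposition 2.2.** *There are natural isomorphisms $W_s\Omega^*[\sigma]\cong\pi^s_*X$, compatible with $F,V,d,R$ on forms.*

*Proof.* The groups $\pi^\bullet_*X$ form a Witt complex over $A$. Its differential is $W_s(k)$-linear because $\pi_1^sT=0$. This gives the comparison map; see [LZ] and [H3, §4].

*Polynomial extensions.* We have $X(A[x])=X(A)\wedge B^{\rm cy}(\mathbb N)_+$. The computation of [HM2, Theorem C] uses only this equivalence; for $p=2$ see [C]. It shows that every element of $\pi^s_*X(A[x])$ is uniquely a finite sum
$$\sum_{j\ge0}a_j[x]^j+\sum_{j\ge1}b_j[x]^{j-1}d[x]+\sum_{v=1}^{s-1}\sum_{p\nmid j}\Big(V^v(a_{v,j}[x]^j)+dV^v(b_{v,j}[x]^j)\Big),\tag{2.5}$$
with $a_j,b_j\in\pi^s_*X(A)$ and $a_{v,j},b_{v,j}\in\pi^{s-v}_*X(A)$.

The same expressions, with de Rham–Witt coefficients, span $W_s\Omega^*_{A[x]/k}$. Indeed, they span the absolute complex ([HM2, Theorem B], [C]), of which this is a quotient. So the proposition for $A$ implies the proposition for $A[x]$. It holds for $A=k$, and hence for all polynomial algebras.

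*Étale extensions.* Let $A\to B$ be étale. Then $W_s(A)\to W_s(B)$ is étale, and its base change along $R$ or $F$ is $W_{s-1}(A)\to W_{s-1}(B)$. Moreover $W_s\Omega_{B/k}=W_s(B)\otimes_{W_s(A)}W_s\Omega_{A/k}$. See [BMS1, Theorem 10.4 and Lemma 10.8].

Likewise $\pi_*^sX(B)=W_s(B)\otimes_{W_s(A)}\pi^s_*X(A)$. For $s=1$ this is étale base change for THH. For $s>1$ it follows by induction from the cofibre sequence
$$X_{hC_{p^{s-1}}}\to X^{C_{p^{s-1}}}\to X^{C_{p^{s-2}}}$$
and the homotopy orbit spectral sequence, on whose $E^2$-page $W_s(A)$ acts through $F^{s-1}$.

Smooth algebras are Zariski locally étale over polynomial algebras, and $W_s$ preserves Zariski covers. This settles type (b).

*Type (a).* The functor $\mathrm{TR}^s$ commutes with geometric realizations. By the polynomial case and Lemma 2.1(1), the spectral sequence $\pi_a\mathrm{TR}^s_b(P_\bullet)\Rightarrow\mathrm{TR}^s_{a+b}(A)$ is concentrated on the line $a=0$. There it equals $W_s\Omega^*_A[\sigma]$. ∎

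## 3. Proof of Theorem A

Put
$$H=X\wedge_TT^h,\qquad L=X[\sigma^{-1}].$$
Then $\Phi H=X\wedge_TT[\sigma^{-1}]=L$. We obtain ring maps
$$g\colon X\to H,\qquad\varphi\colon H\to L,\qquad c\colon H\to JL.$$
Both $\varphi g$ and $\Phi g$ are the localization map $X\to L$.

The map $g$ is an equivalence on underlying spectra. Isotropy separation therefore gives a cartesian square
$$\begin{array}{ccc}X&\xrightarrow{\ R\ }&JX\\ {\scriptstyle g}\downarrow\ \ &&\ \ \downarrow{\scriptstyle J(\varphi g)}\\ H&\xrightarrow{\ c\ }&JL.\end{array}\tag{3.1}$$
Iterate this square, noting that $\pi^s_*J^jX=0$ for $j\ge s$. We get a fibre sequence of $X$-modules
$$X\to\prod_{j\ge0}J^jH\xrightarrow{\ \delta\ }\prod_{j\ge1}J^jL,\qquad\delta(h)_j=c(h_{j-1})-\varphi(h_j).\tag{3.2}$$

By Proposition 2.2, $\pi^s_*L=W_s\Omega^*[\sigma^{\pm1}]$. To describe $\pi^s_*H$, put $\tau_e=\sigma^{e^+}t^{e^-}$, a class of degree $2e$.

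**Lemma 3.1.** *We have*
$$\pi^s_*H=\bigoplus_{e\ge0}W_s\Omega^*\cdot\tau_e\ \oplus\ \bigoplus_{e<0}\big(W_s\Omega^*/\mathrm{Fil}^{s-1}\big)\cdot\tau_e,$$
*and*
$$\varphi(\omega\tau_e)=\xi^{e^-}\omega\,\sigma^e,\qquad c(\omega\tau_e)=R(\xi^{e^+}\omega)\,\sigma^e.$$

*Proof.* The two formulas follow from (2.3).

The map $\varphi g$ is injective on $\pi^s_*$, hence so is $g$. Comparing the vertical cofibres in (3.1) gives an exact sequence
$$0\to W_s\Omega^*[\sigma]\xrightarrow{g}\pi^s_*H\xrightarrow{c}W_{s-1}\Omega^*[\sigma^{\pm1}]\big/W_{s-1}\Omega^*[\sigma]\to0.$$
Let $\omega\in\mathrm{Fil}^{s-1}W_s\Omega^*$. Then $c(\omega t)=0$, so $\omega t$ lies in the image of $g$. Also $\varphi(\omega t)=\xi\omega\sigma^{-1}=0$. Since $\varphi g$ is injective, $\omega t=0$.

Thus the stated direct sum maps to $\pi^s_*H$. Its part with $e\ge0$ maps isomorphically to the left term of the exact sequence. Its part with $e<0$ maps isomorphically to the right term, because $R\colon W_s\Omega^*/\mathrm{Fil}^{s-1}\to W_{s-1}\Omega^*$ is bijective. ∎

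**Lemma 3.2.** *There are unique invertible classes $\theta_\alpha\in\pi^{\mathbb T}_{\alpha-2\ell_0}T^h$ with $\theta_0=1$ and*
$$c(\theta_\alpha)=\sigma^{\ell_1-\ell_0}\varphi(\theta_{\alpha'}).$$
*They satisfy $\theta_{\alpha+\beta}=\theta_\alpha\theta_\beta$.*

*Proof.* The homotopy fixed point spectral sequence of $S^{-\alpha}\wedge T$ is even, so it collapses. Lift a generator of the underlying free $T$-module. This gives a map $\Sigma^{-2\ell_0}T^h\to S^{-\alpha}\wedge T^h$ of Borel complete modules which is an underlying equivalence. So there is an invertible class $\theta$ of the required degree.

Since $\alpha^{(j)}=0$ for large $j$, we may assume inductively that $\theta_{\alpha'}$ is defined. The classes $c(\theta)$ and $\sigma^{\ell_1-\ell_0}\varphi(\theta_{\alpha'})$ are invertible and have the same degree. They therefore differ by a unit of degree $0$. As $c$ is an isomorphism in degree $0$, a unique rescaling of $\theta$ makes them equal.

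Multiplicativity follows from uniqueness by the same induction. ∎

Now apply $\pi^n_{\alpha+q}$ to (3.2). The $j$-th factors are $\pi^{n-j}_{\alpha^{(j)}+q}H$ and $\pi^{n-j}_{\alpha^{(j)}+q}L$. By the two lemmas, they are direct sums over $i\in\mathbb Z$ of the groups of elements
$$\omega\,\tau_{e_j}\theta_{\alpha^{(j)}}\qquad\text{and}\qquad\omega\,\sigma^{e_j}\varphi(\theta_{\alpha^{(j)}}),\tag{3.3}$$
respectively. Here $e_j=\ell_j+i$ and $\omega\in W_{n-j}\Omega^{q-2i}$. In the first expression, $\omega$ is taken modulo $\mathrm{Fil}^{n-j-1}$ if $e_j<0$. The lemmas also give
$$c\big(\omega\tau_{e_{j-1}}\theta_{\alpha^{(j-1)}}\big)=R(\xi^{e_{j-1}^+}\omega)\,\sigma^{e_j}\varphi(\theta_{\alpha^{(j)}}),$$
$$\varphi\big(\omega\tau_{e_j}\theta_{\alpha^{(j)}}\big)=\xi^{e_j^-}\omega\,\sigma^{e_j}\varphi(\theta_{\alpha^{(j)}}).$$
So $\pi^n_{\alpha+q}(\delta)$ is the differential of $\bigoplus_iK_n(\boldsymbol\ell+i;W\Omega^{q-2i})$. The ring $W_n(A)$ acts on the $j$-th factor through $R^j$. The long exact sequence of (3.2) now proves Theorem A. ∎

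## 4. The coefficient ring

Write $K_s(\mathbf e)=K_s(\mathbf e;W_\bullet(k))$. For $\mathbf e=\boldsymbol\ell+i$, Theorem A gives
$$\mathrm{TR}^s_{\alpha+2i}(k)=H^0K_s(\mathbf e),\qquad\mathrm{TR}^s_{\alpha+2i-1}(k)=H^1K_s(\mathbf e).$$
For $A=k$, the second and third terms of (3.2) are even. We read off the following structure from (3.3).

* $F$ and $V$ act componentwise, and $R$ deletes the initial component.
* For even classes $z,z'$ we have $(zz')_j=\xi^{\,e_j^++(e'_j)^+-(e_j+e'_j)^+}z_jz'_j$.
* For $z$ even we have $z\cdot\partial(w_j)_j=\partial(\xi^{e_j^-}z_jw_j)_j$.
* The product of two odd classes is zero, and **$d$ vanishes on odd classes**. In both cases the result is an even class in the image of $\partial$.

For the rings considered in [Z2], the groups, the products and $F,V,R$ are due to Zhang. It remains to compute $d$ on even classes.

**Proposition 4.1.** *Given $n$, one can choose $\sigma$ so that the following holds for all $s\le n$. Let $z\in H^0K_s(\mathbf e)$, and lift representatives $z_j\in W_{s-j}(k)$ to $\tilde z_j\in\mathbf A$. Then*
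$$dz=\left[\frac{R(\xi^{e_{j-1}^+}\tilde z_{j-1})-\xi^{e_j^-}\tilde z_j}{\kappa_{s-j}}\right]_{1\le j<s}\in H^1K_s(\mathbf e+1).$$

*Proof.* Put $\lambda_s=\mathbb C(p^{s-1})$, so that $S(\lambda_s)=\mathbb T/C_{p^{s-1}}$. For a $T$-module $Y$, the cofibre sequence $S(\lambda_s)_+\to S^0\to S^{\lambda_s}$ gives an exact sequence
$$\pi^{\mathbb T}_{\star+\lambda_s}Y\xrightarrow{a_s}\pi^{\mathbb T}_\star Y\to\pi^s_\star Y\xrightarrow{\beta}\pi^{\mathbb T}_{\star+\lambda_s-1}Y,$$
where $a_s$ is the Euler class.

Follow $\beta$ by restriction to level $s$ and by the trivialization of $\lambda_s$ on $C_{p^{s-1}}$. The result is $\pm d$. Indeed, the boundary $S^2\to\Sigma S(\lambda_s)_+$ represents the fundamental class of the circle, and $\eta$ acts as zero.

Write $a_r=\epsilon_r\,t\,\theta_{\lambda_r}^{-1}$ in $\pi_\star^{\mathbb T}T^h$, with $\epsilon_r\in\mathbf A$. We have $Ra_1=1$, and $Ra_r=a_{r-1}$ for $r>1$. By (2.3) and Lemma 3.2, this says $R\epsilon_1=1$ and $R\epsilon_r=\xi\epsilon_{r-1}$. Hence $\xi\epsilon_r=\kappa_r$. So, for $j<s$, the class $a_s$ acts on the factor $J^jL$ as multiplication by $\kappa_{s-j}$ in the coordinates (3.3).

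Apply the exact sequence to the three terms of (3.2). The last two terms are even, so on $\pi^s_\star T$ the map $\beta$ is, up to sign, the connecting map of the snake lemma. That map lifts, applies $\delta$, and divides by $a_s$.

This proves the formula up to the signed trivialization class, which is a unit
$$\nu_s\in\pi^s_{2-\lambda_s}T=H^0K_s(\mathbf 0)=W_s(k).$$
Since $\Phi$ carries the cofibre sequence for $s$ to the one for $s-1$, we have $R\nu_s=\nu_{s-1}$. Replacing $\sigma$ by $\epsilon\sigma$, with $\epsilon\in\mathbf A^\times$, multiplies both $\theta_{\lambda_s}$ and $\nu_s$ by $\phi^s(\epsilon)^{-1}$. The map $\mathbf A^\times\to W_n(k)^\times$ is onto, so we can arrange $\nu_n=1$. ∎

This differential is responsible for the extension in Theorem A.

**Proposition 4.2.** *The sequence of Theorem A has in general no natural splitting, even on smooth $\mathbb F_p$-algebras.*

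*Proof.* Take $n=2$, $\alpha=2\mathbb C(1)-\mathbb C(p)$ and $q=-1$. Then $(\ell_0,\ell_1)=(1,-1)$, and the sequence is
$$0\to A\xrightarrow{\partial}\mathrm{TR}^2_{\alpha-1}(A)\to\mathrm{Fil}^1W_2\Omega^1_A\to0.$$
Let $z=1\in\mathrm{TR}^1_{\alpha-2}(\mathbb F_p)=\mathbb F_p$. Then $Vz=(p,0)\in H^0K_2(0,-2)$, and Proposition 4.1 gives $dVz=\partial(1)$. If $A$ is perfect, then $d[a]=0$ for all $a\in A$, so
$$dV(a^pz)=d([a]Vz)=\partial(a).$$

A natural retraction of $\partial$ would extend to filtered colimits of smooth algebras. Apply it to $dV(xz)$ for $A=\mathbb F_p[x]$. The result is an element of $\mathbb F_p[x]$ whose image in $\mathbb F_p[x^{1/p^\infty}]$ is $x^{1/p}$. This is impossible. ∎

## 5. A Künneth formula and the proof of Theorem C

Fix $n$. A *tower* consists of $W_s(k)$-modules $M_s$ for $0\le s\le n$, with $M_0=0$, and semilinear surjections $R\colon M_s\to M_{s-1}$. We require that $W_s(k)$ act on $\mathrm{Fil}^uM_s$ through the surjection $F^u\colon W_s(k)\to W_{s-u}(k)$. Write $a*_u\omega$ for the resulting action of $a\in W_{s-u}(k)$. The complex $K_n(\mathbf e;M)$ is defined for any tower.

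By (2.2), $W_\bullet\Omega^m$ is a tower. The *standard tower* $S(v)$ has $S(v)_s=W_{s-v}(k)$, with $W_s(k)$ acting through $F^v$; it is zero for $s\le v$. Note that $K_n(\mathbf e;S(v))=K_{n-v}(\mathbf e)$.

An element $\omega\in\mathrm{Fil}^uM_n$ determines a map of towers
$$\mu^u_\omega\colon S(u)\to M,\qquad a\mapsto a*_uR^{n-s}\omega\quad(a\in W_{s-u}(k)).$$
It therefore determines a chain map $K_{n-u}(\mathbf e)\to K_n(\mathbf e;M)$. These maps satisfy
$$\mu^u_\omega=\mu^{u+1}_\omega F\quad(\omega\in\mathrm{Fil}^{u+1}),\qquad\mu^u_\omega V=\mu^{u+1}_{V(1)*_u\omega}\quad(\omega\in\mathrm{Fil}^u).\tag{5.1}$$
The first identity is immediate. In the second, $V(1)*_u\omega$ lies in $\mathrm{Fil}^{u+1}$ because $V(1)$ restricts to zero in $W_1(k)$. The identity then follows from $VFa=V(1)a$ and the surjectivity of $F$.

Fix $\varepsilon\in\{0,1\}$ and put $N_s=H^\varepsilon K_s(\mathbf e)$. Define $M\odot N$ to be the quotient of
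$$\bigoplus_{u=0}^{n-1}\mathrm{Fil}^uM_n\otimes_{W_{n-u}(k)}N_{n-u}$$
by the following relations, in which $\langle\omega,z\rangle_u$ denotes a tensor in the $u$-th summand:
$$\langle\omega,z\rangle_u=\langle\omega,Fz\rangle_{u+1}\quad(\omega\in\mathrm{Fil}^{u+1}),\qquad\langle\omega,Vz\rangle_u=\langle V(1)*_u\omega,z\rangle_{u+1}.\tag{5.2}$$
By (5.1), the rule $\langle\omega,z\rangle_u\mapsto\mu^u_\omega(z)$ defines a map
$$\mu\colon M\odot N\to H^\varepsilon K_n(\mathbf e;M).$$

**Proposition 5.1.** *For $M=W_\bullet\Omega^m$, the map $\mu$ is an isomorphism.*

*Proof.* First let $M=S(v)$. The relations give
$$\langle a,z\rangle_u=\langle1,aF^{v-u}z\rangle_v\quad(u\le v),\qquad\langle V^{u-v}a,z\rangle_u=\langle1,V^{u-v}(az)\rangle_v\quad(u\ge v).$$
So $z\mapsto\langle1,z\rangle_v$ maps $N_{n-v}$ onto $M\odot N$. Its composite with $\mu$ is the identity. Hence $\mu$ is bijective for standard towers, and for direct sums of them.

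*Type (a).* For each $u<n$, lift an $\mathbb F_p$-basis of $D^{u,m}$ to elements $\omega_b\in\mathrm{Fil}^uM_n$, and put $u(b)=u$. By Lemma 2.1(2) and induction on $u$, the elements $p^{u-u(b)}\omega_b$ with $u(b)\le u$ form a basis of $\mathrm{gr}^u$. Therefore
$$\bigoplus_b\mu^{u(b)}_{\omega_b}\colon\bigoplus_bS(u(b))\to M\tag{5.3}$$
is an isomorphism on associated graded groups. It is thus an isomorphism of towers.

*Type (b).* For a polynomial algebra, $M$ is a direct sum of standard towers. This follows from (2.5) and Proposition 2.2 by induction on the number of variables.

In general $\mu$ is $W_n(A)$-linear. For $A\to B$ étale, the tower for $B$ is the flat base change of the tower for $A$ along $W_n(A)\to W_n(B)$. The source and target of $\mu$ both commute with this base change. So $\mu$ is an isomorphism Zariski locally, hence globally. ∎

We now relate $\mu$ to the homotopy groups. For $x\in W_{n-u}\Omega^m$ and $y\in W_{n-u}\Omega^{m-1}$, put
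$$\Psi_{x,y}(z)=V^u(xz)+dV^u(yz).$$

**Lemma 5.2.** *Let $\omega=V^ux+dV^uy$ and $z\in\mathrm{TR}^{n-u}_\star(k)$. If $z$ is even, then $\gamma\Psi_{x,y}(z)=\mu^u_\omega(z)$. If $z$ is odd, then $\Psi_{x,y}(z)=(-1)^m\partial\mu^u_\omega(z)$.*

*Proof.* The formula for $\Psi_{x,y}$ defines a natural map $\pi^{n-u}_\star Y\to\pi^n_{\star+m}Y$ for $X$-modules $Y$. It commutes with boundary maps up to the sign $(-1)^m$. So it suffices to compute it on the last two terms of (3.2), on classes coming from $k$.

By (3.3), such a class in the $j$-th factor has the form $a\zeta$. Here $a\in W_{n-u-j}(k)$, and $\zeta$ is an even $\mathbb T$-fixed class. The forms $x,y$ act on this factor through $R^j$, and $\zeta$ commutes with $V$ and $d$. By (2.2),
$$\Psi_{x,y}(a\zeta)=\big(V^u(aR^jx)+dV^u(aR^jy)\big)\zeta=(a*_uR^j\omega)\,\zeta.\qquad∎$$

**Proof of Theorem C.** Lift a $\Lambda/p$-basis of each $D^{u,m}$ to elements $\omega_b=V^ux_b+dV^uy_b$ of $\mathrm{Fil}^uW_n\Omega^m$. Write $u(b)=u$ and $m(b)=m$.

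The argument for (5.3) shows that the tower $W_\bullet\Omega^m$ is isomorphic to $\bigoplus_{m(b)=m}\Lambda\otimes S(u(b))$. Since $\Lambda$ is flat over $\mathbb Z/p^n$, the maps $\mu_{\omega_b}$ give isomorphisms
$$\bigoplus_{m(b)=m}\Lambda\otimes H^\varepsilon K_{n-u(b)}(\mathbf e)\cong H^\varepsilon K_n(\mathbf e;W\Omega^m).$$
Consider the $\Lambda$-linear map
$$\bigoplus_b\Lambda\otimes\mathrm{TR}^{n-u(b)}_{\alpha+q-m(b)}(\mathbb F_p)\to\mathrm{TR}^n_{\alpha+q}(A),\qquad l\otimes z\mapsto l\cdot\Psi_{x_b,y_b}(z).$$
By Lemma 5.2, the summands with $q-m(b)$ odd map isomorphically onto the image of $\partial$. Those with $q-m(b)$ even map isomorphically, through $\gamma$, onto the right term of Theorem A. This proves both the decomposition and the splitting.

Finally, let $A$ be a field with $[A:A^p]=p^r$, and let $\Lambda$ be a Cohen ring modulo $p^n$. Formal smoothness gives a map $\Lambda\to W_n(A)$ lifting the identity of $A$. For $u\ge1$, the field $\Lambda/p=A$ acts on the two outer terms in Lemma 2.1(2) through $a\mapsto a^{p^u}$. The Cartier isomorphism gives
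$$\dim_{A^p}d\Omega^m+\dim_{A^p}d\Omega^{m-1}=\dim_{A^p}\Omega^m-\dim_A\Omega^m=\tbinom rm(p^r-1).$$
Multiplying by $[A^p:A^{p^u}]=p^{r(u-1)}$ gives $r_{u,m}$. ∎

**Corollary 5.3.** *In type (b), each $\mathrm{TR}^n_{\alpha+q}(A)$ has bounded $p$-power torsion, and its $p$-adic completion is $\mathrm{TR}^n_{\alpha+q}(A;\mathbb Z_p)$.*

*Proof.* The ring $k$ has bounded $p$-power torsion [BMS2, Proposition 4.19], hence so does $W_s(k)$. By (2.5) and flat base change, so does $W_s\Omega^m$. The same then holds for the groups $H^0$ in Theorem A.

The ghost decomposition $\mathrm{TR}^s_{\alpha+*}(k)[1/p]\cong\prod_{j<s}\pi^1_{*+2\ell_j}T[1/p]$ shows that $H^1K_s(\mathbf e)[1/p]=0$. Being finitely generated over $W_s(k)$, the module $H^1K_s(\mathbf e)$ is killed by a power of $p$. By Proposition 5.1, so are the groups $H^1$ in Theorem A.

The sums in Theorem A are finite, so the torsion is bounded. The last assertion follows because $X^\wedge_p=\mathrm{THH}(A)^\wedge_p$. ∎

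## 6. Proof of Theorem B

We first determine the kernel of $V^u+dV^u$.

**Lemma 6.1.** *Let $x\in W_{n-u}\Omega^m$ and $y\in W_{n-u}\Omega^{m-1}$ satisfy $V^ux+dV^uy=0$. Then $(x,y)=(-F^udw,\,F^uw)$ for some $w\in W_n\Omega^{m-1}$.*

*Proof.* Let $\lambda=\mathbb C(p^{n-u-1})$, so that $S(\lambda)=\mathbb T/C_{p^{n-u-1}}$. Let $\iota\in\pi_0^{n-u}(X\wedge S(\lambda)_+)$ be the class of the identity coset.

Apply [HM2, Lemma 3.4.1], also recalled in [H2, §2], to the $C_{p^{n-u-1}}$-fixed points of $X$. It says that every element of $\pi^n_*(X\wedge S(\lambda)_+)$ is uniquely of the form
$$V^u(x\iota)+dV^u(y\iota),\qquad x,y\in\pi_*^{n-u}X.$$
This element maps to $V^ux+dV^uy$ in $\pi^n_*X$. The kernel of that map is the image of the boundary map
$$\mathrm{TR}^n_{*+1-\lambda}(A)\to\pi^n_*(X\wedge S(\lambda)_+).$$

For $\alpha=-\lambda$, each sequence $\mathbf e=\boldsymbol\ell+i$ is nondecreasing. By (1.1), $H^1K_n(\mathbf e;M)=0$. Moreover $H^0K_n(\mathbf e;M)$ projects isomorphically onto $M_{n-a}$, where $a$ is the first index with $e_a\ge0$; it vanishes if there is no such index below $n$. By Theorem A, $\mathrm{TR}^n_{*-\lambda}(k)$ is therefore even, and it generates $\mathrm{TR}^n_{*-\lambda}(A)$ over $W_n\Omega^*$.

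The boundaries of these generators are odd classes in $\pi^n_*(T\wedge S(\lambda)_+)$. Every such class has the form $dV^u(a\iota)$ with $a\in W_{n-u}(k)[\sigma]$. Since $F^u$ is onto, it is a $W_n(k)[\sigma]$-multiple of $dV^u\iota$.

So the kernel in question is contained in $\pi^n_*X\cdot dV^u\iota$. For $w\in\pi^n_*X$, the Leibniz rule and (2.1) give
$$(-1)^{|w|}w\cdot dV^u\iota=V^u(-F^udw\cdot\iota)+dV^u(F^uw\cdot\iota).$$
Thus $(x,y)=(-F^udw,F^uw)$ for some $w\in W_n\Omega^*[\sigma]$. Taking the coefficient of $\sigma^0$ proves the lemma. ∎

Let $\mathcal B$ be the graded group presented in Theorem B. The relations hold in $\mathrm{TR}^n_\star(A)$, so there is an evaluation map
$$\mathrm{ev}\colon\mathcal B\to\mathrm{TR}^n_\star(A).$$
Let $\mathcal B'\subset\mathcal B$ be the subgroup generated by the symbols with $z$ odd. For $x\in W_{n-u}\Omega^m$ and $y\in W_{n-u}\Omega^{m-1}$, put
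$$[x,y;z]_u=V^u\{x,z\}+dV^u\{y,z\}.$$
These elements generate $\mathcal B$, and $\mathrm{ev}[x,y;z]_u=\Psi_{x,y}(z)$.

For $w\in W_n\Omega^{m-1}$, relations (2) and (3) give
$$[-F^udw,F^uw;z]_u=-\{dw,V^uz\}+d\{w,V^uz\}=(-1)^{m-1}\{w,dV^uz\}.$$
If $z$ is odd, the right side is zero by §4. If $z$ is even, it lies in $\mathcal B'$. By Lemma 6.1, the element $[x,y;z]_u$ therefore depends only on $z$ and $\omega=V^ux+dV^uy$. This holds exactly when $z$ is odd, and modulo $\mathcal B'$ when $z$ is even.

We check that $\langle\omega,z\rangle_u\mapsto[x,y;z]_u$ respects the relations defining $\odot$.

* It is biadditive and balanced, by relation (1) and (2.2).
* Relation (2) gives $[Vx,Vy;z]_u=[x,y;Fz]_{u+1}$. This is the first relation of (5.2).
* Relation (2) also gives $[x,y;Vz]_u=[Fx,Fy;z]_{u+1}$. Since $V^{u+1}Fx+dV^{u+1}Fy=V(1)*_u\omega$, this is the second relation of (5.2).

Summing over all degrees, we obtain surjections
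$$\psi^1\colon\bigoplus_mW_\bullet\Omega^m\odot\mathrm{TR}^\bullet_{\rm odd}(k)\to\mathcal B',\qquad
\psi^0\colon\bigoplus_mW_\bullet\Omega^m\odot\mathrm{TR}^\bullet_{\rm even}(k)\to\mathcal B/\mathcal B'.$$
By Lemma 5.2, evaluation induces maps
$$\mathcal B'\to\operatorname{im}\partial,\qquad\mathcal B/\mathcal B'\to\mathrm{TR}^n_\star(A)/\operatorname{im}\partial.$$
Under the identifications of Theorem A, their composites with $\psi^1$ and $\psi^0$ are $\bigoplus_m(-1)^m\mu$ and $\bigoplus_m\mu$. These composites are bijective by Proposition 5.1. Since $\psi^1$ and $\psi^0$ are onto, both induced maps are bijective. Hence $\mathrm{ev}$ is an isomorphism.

It remains to give the products and operators. On a product $xz$, the maps $F$ and $R$ are multiplicative and $d$ is a derivation. Their values on all generators, and those of $V$, then follow from (2.1) and the fact that $R$ commutes with $V$ and $d$.

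Let $f=xz$ have level $n-u$ and let $f'=x'z'$ have level $n-v$, with $u\le v$. Then (2.1) gives
$$V^uf\cdot V^vf'=p^uV^v\big(F^{v-u}f\cdot f'\big),\qquad dV^uf\cdot V^vf'=V^v\big(F^{v-u}df\cdot f'\big).$$
Applying $d$ to these two identities gives $V^uf\cdot dV^vf'$ and $dV^uf\cdot dV^vf'$. Each result is a combination of generators, computed from the de Rham–Witt complex and the formulas of §4. ∎
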